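\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[margin=2.75cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand*\diff{\mathop{}\!\mathrm{d}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of the Fredholm alternative]
{A short proof of the Fredholm alternative for the $p$-Laplacian in exterior domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J92, 35J20, 35P30}
\keywords{$p$-Laplacian; resonance; exterior domain; Picone identity; Cerami condition}

\begin{abstract}
We give a short proof of the existence and multiplicity theorems of Dr\'abek, Ho and
Sarkar for the $p$-Laplacian at the first eigenvalue in the exterior of a ball.
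Dominated convergence replaces the linearization at the first eigenfunction and the
weighted spaces that come with it. Several hypotheses on the weight, the source term and
the dimension turn out to be unnecessary.
\end{abstract}

\maketitle

\section{Introduction}

At the first eigenvalue of the Laplacian, the Dirichlet problem is solvable exactly when
the source term is orthogonal to the first eigenfunction. The $p$-Laplacian behaves
differently. We consider the problem
\begin{equation}\label{P}
\begin{cases}
-\Delta_pu=\lambda_1K(x)|u|^{p-2}u+h&\text{in }\Omega:=\{x\in\mathbb{R}^N:|x|>1\},\\
u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
with $N\ge2$, $1<p<\infty$ and $\Delta_pu=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$.
Here $\lambda_1$ is the first eigenvalue for the weight $K$, and $\varphi_1$ will denote
a positive eigenfunction belonging to it.

For an interval, the analogous problem was treated by del Pino et al.\ \cite{DDM}. For
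bounded domains it was treated by Dr\'abek and Holubov\'a \cite{DH}, Dr\'abek
\cite{Drabek} and Tak\'a\v{c} \cite{Takac02}; see also the survey \cite{Takac10}. The
energy has a saddle point geometry when $p<2$. When $p>2$ it has a minimum, by the
improved Poincar\'e inequality of Fleckinger-Pell\'e and Tak\'a\v{c} \cite{FT}. The
Palais--Smale condition was examined by Dr\'abek and Tak\'a\v{c} \cite{DT}, and Alziary
et al.\ \cite{AFT} carried the variational method over to $\mathbb{R}^N$.

For the exterior domain, Anoop et al.\ \cite{ADS,ADSS} constructed the first eigenpair.
Dr\'abek, Ho and Sarkar \cite[Theorems 5.2 and 5.3]{DHS} then proved, for $p\ne2$, that
\eqref{P} is solvable for all $h$ near a suitable $h^\ast\ne0$ with
$\langle h^\ast,\varphi_1\rangle=0$, and that there are two solutions if moreover
$\langle h,\varphi_1\rangle\neq0$. Their proof, the only earlier one we know in this
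setting, expands the energy to second order at $\varphi_1$. For $p>2$ this requires the
asymptotics of $\varphi_1$, a compact embedding and a weak differentiability theorem for
a degenerate weighted space, the simplicity of a linearized eigenvalue, and an improved
Poincar\'e inequality. For $p<2$ it requires a study of the function obtained by
minimizing the energy over parallel hyperplanes, together with a lemma from \cite{AFT}
on its local maxima.

Two recent papers on bounded domains are close to our treatment of $p>2$. Yessirkegenov
and Zhangirbayev \cite{YZ} use the remainder in Picone's identity to bound the distance
from $u$ to $\mathbb{R}\varphi_1$ by the deficit $E(u)$ in the Poincar\'e inequality.
Bobkov \cite{Bobkov} develops an abstract scheme which, for a linear source, shows that
the energy has nonnegative lower limit at infinity if
$\langle h^\ast,u\rangle\le CE(u)^\kappa$ on the unit sphere for some $\kappa>1/p$. The
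distance estimate alone gives only the borderline exponent $\kappa=1/p$.

Our aim is to prove the theorems of \cite{DHS} without linearizing and without any such
rate. We rely on one observation: along a sequence that tends to infinity with energy
bounded above, the gradients tend to infinity at almost every point where
$\nabla\varphi_1\ne0$, after passing to a subsequence. For $p>2$ we represent $h^\ast$
by a vector field paired with $\varphi_1\nabla(u/\varphi_1)$, and dominated convergence
gives the lower bound at infinity. For $p<2$ dominated convergence gives both the saddle
point geometry and the Cerami condition, so the mountain pass theorem applies even when
$\langle h,\varphi_1\rangle=0$. Apart from textbook material we quote only the basic
facts about the solution space and the first eigenpair, which \cite{DHS} also takes from
\cite{ADS,ADSS}. The resulting theorems are more general than those of \cite{DHS}. For
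instance, if $\nabla\varphi_1\ne0$ a.e., they cover every $p\neq2$ and every nonzero
$h^\ast$ in the dual space with $\langle h^\ast,\varphi_1\rangle=0$.

Section~\ref{S2} fixes the setting and proves the observation just described.
Sections~\ref{S3} and~\ref{S4} describe the energy at infinity for $p>2$ and for $p<2$.
The main results, Theorems~\ref{T.sing} and~\ref{T.deg}, are stated and proved in
Section~\ref{S5}, where we also check that they contain the results of \cite{DHS}. Two
elementary lemmas are proved in Appendices~\ref{AppA} and~\ref{AppB}.

\section{Framework and preliminary facts}\label{S2}

Integrals are taken over $\Omega$ unless indicated otherwise, $\|\cdot\|_p$ is the
$L^p(\Omega)$ norm, and $p'=p/(p-1)$. The letters $c,C$ denote positive constants that
may change from line to line, and $A\asymp B$ means $cB\le A\le CB$.

\subsection{The space of solutions}

Throughout the paper $K$ is admissible in the following sense.

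\begin{definition}
A function $K\in L^1_{loc}(\Omega)$ is \emph{admissible} if it is positive on a set of
positive measure and $|K(x)|\le w(|x|)$ a.e.\ for some $w>0$ such that
\[
\int_1^\infty w(r)r^{p-1}\diff r<\infty\ \text{ if }p\ne N,\qquad
\int_1^\infty w(r)(r\log r)^{N-1}\diff r<\infty\ \text{ if }p=N.
\]
\end{definition}

Let $X=\mathcal{D}^{1,p}_0(\Omega)$ be the completion of $C^1_c(\Omega)$ in the norm
$\|u\|:=\|\nabla u\|_p$, and let $X^\ast$ be its dual. The space $X$ is uniformly convex.

\begin{proposition}[\cite{ADS}]\label{P.emb}
The space $X$ embeds continuously into $W^{1,p}_{loc}(\Omega)$ and compactly into
$L^p(\Omega;w(|x|))$.
\end{proposition}

In particular, every convergent sequence in $X$ has a subsequence that converges a.e.\
together with its gradients. For $h\in X^\ast$ put
\[
E(u):=\frac1p\int|\nabla u|^p\diff x-\frac{\lambda_1}{p}\int K|u|^p\diff x,
\qquad J_h(u):=E(u)-\langle h,u\rangle,
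\]
where $\lambda_1:=\inf\{\|u\|^p:u\in X,\ \int K|u|^p\diff x=1\}$. By
Proposition~\ref{P.emb} these functionals are of class $C^1$ and sequentially weakly
lower semicontinuous. A \emph{solution} of \eqref{P} is a critical point of $J_h$, that
is, a function $u\in X$ with
\[
\int|\nabla u|^{p-2}\nabla u\cdot\nabla v\diff x
=\lambda_1\int K|u|^{p-2}uv\diff x+\langle h,v\rangle\quad\text{for all }v\in X.
\]

\subsection{The first eigenpair}

\begin{proposition}[\cite{ADS,ADSS}]\label{P.eig}
The number $\lambda_1$ is positive and is a simple eigenvalue: the solutions of
\eqref{P} with $h=0$ are exactly the multiples of a function $\varphi_1\in X$ that is
positive a.e.
\end{proposition}

By the definition of $\lambda_1$ we have $E\ge0$, so every zero of $E$ is a critical
point. Conversely, $\langle E'(u),u\rangle=pE(u)$. Therefore
\begin{equation}\label{E.zero}
E\ge0,\qquad E(u)=0\iff E'(u)=0\iff u\in\mathbb{R}\varphi_1.
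\end{equation}
We normalize $\|\varphi_1\|=1$ and set
\[
\ell(u):=\lambda_1\int K\varphi_1^{p-1}u\diff x,\qquad X^\perp:=\ker\ell,\qquad
\mathcal{A}:=\{x\in\Omega:\nabla\varphi_1(x)=0\}.
\]
Then $\ell\in X^\ast$ and $\ell(\varphi_1)=1$, so $X=\mathbb{R}\varphi_1\oplus X^\perp$.
The set $\mathcal{A}$ matters only up to a null set; its Lebesgue measure is denoted by
$|\mathcal{A}|$.

\begin{lemma}\label{L.escape}
\begin{itemize}
\item[(i)] There is $c>0$ such that $E(u)\ge c\|u\|^p$ for all $u\in X^\perp$.
\item[(ii)] Let $h\in X^\ast$, $\|u_n\|\to\infty$ and $\sup_nJ_h(u_n)<\infty$. Then,
along a subsequence, $u_n/\|u_n\|$ converges in $X$ to $\varphi_1$ or to $-\varphi_1$, and
\begin{equation}\label{E.escape}
|u_n|\to\infty\ \text{ a.e.\ in }\Omega,\qquad
|\nabla u_n|\to\infty\ \text{ a.e.\ in }\Omega\setminus\mathcal{A}.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
We use a standard compactness argument. Suppose that $\|v_n\|=1$ and $E(v_n)\to0$, and
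pass to a subsequence with $v_n\rightharpoonup v$. The compact embedding gives
$\lambda_1\int K|v|^p\diff x=1\ge\|v\|^p$. By \eqref{E.zero}, $\|v\|=1$ and
$v=\pm\varphi_1$. Uniform convexity then gives $v_n\to v$ in $X$. Since
$\pm\varphi_1$ lie outside the closed subspace $X^\perp$, (i) follows by homogeneity.

In (ii) we have $0\le E(u_n)=J_h(u_n)+\langle h,u_n\rangle\le C(1+\|u_n\|)$, so the
above applies to $v_n=u_n/\|u_n\|$. Along a further subsequence, $|v_n|\to\varphi_1>0$
and $|\nabla v_n|\to|\nabla\varphi_1|$ a.e., which gives \eqref{E.escape}.
\end{proof}

The next lemma, proved in Appendix~\ref{AppA}, serves only to compare our hypotheses
with those of \cite{DHS}.

\begin{lemma}\label{L.radial}
If $K$ is radially symmetric and $K>0$ a.e., then $|\mathcal{A}|=0$.
\end{lemma}

\subsection{The convexity remainder}

For $a,b$ both in $\mathbb{R}^N$, or both in $\mathbb{R}$, put
\[
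R(a,b):=\frac1p|a+b|^p-\frac1p|a|^p-|a|^{p-2}a\cdot b.
\]
This function is continuous and $R(a,0)=0$. The following estimate is well known (see,
e.g., \cite{PTT}); its proof is recalled in Appendix~\ref{AppB}.

\begin{lemma}\label{L.R}
For all $a$ and all $b\ne0$ we have $R(a,b)\asymp(|a|+|b|)^{p-2}|b|^2$.
\end{lemma}

\section{A lower bound at infinity when $p>2$}\label{S3}

For $u\in X$ define the vector field
\[
Pu:=\nabla u-u\,\frac{\nabla\varphi_1}{\varphi_1}.
\]
It is linear in $u$, and $P\varphi_1=0$. The next lemma is Picone's identity \cite{AH}
in the two-sided form due to Pinchover, Tertikas and Tintarev \cite{PTT}. We give a
proof that needs no regularity of $\varphi_1$.

\begin{lemma}\label{L.picone}
Let $p>2$. Then $P:X\to L^p(\Omega;\mathbb{R}^N)$ is bounded, and
\begin{equation}\label{E.picone}
E(u)\asymp\int\bigl(|Pu|^p+|\nabla u|^{p-2}|Pu|^2\bigr)\diff x\quad\text{for all }u\in X.
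\end{equation}
\end{lemma}

\begin{proof}
Let $u\in C^1_c(\Omega)$ and $\varepsilon>0$, and put
\[
a_\varepsilon:=\frac{u\nabla\varphi_1}{\varphi_1+\varepsilon},\qquad
\psi_\varepsilon:=\frac{|u|^p}{(\varphi_1+\varepsilon)^{p-1}}.
\]
The function $\psi_\varepsilon$ is in $W^{1,p}(\Omega)$ and has compact support, so it
belongs to $X$. By the chain rule,
\[
|\nabla\varphi_1|^{p-2}\nabla\varphi_1\cdot\nabla\psi_\varepsilon
=p|a_\varepsilon|^{p-2}a_\varepsilon\cdot\nabla u-(p-1)|a_\varepsilon|^p
=|\nabla u|^p-pR(a_\varepsilon,\nabla u-a_\varepsilon).
\]
Hence the equation $\langle E'(\varphi_1),\psi_\varepsilon\rangle=0$ reads
\[
\int R(a_\varepsilon,\nabla u-a_\varepsilon)\diff x
=\frac1p\|u\|^p-\frac{\lambda_1}{p}\int K|u|^p
\Bigl(\frac{\varphi_1}{\varphi_1+\varepsilon}\Bigr)^{p-1}\diff x.
\]
As $\varepsilon\to0$, the right-hand side tends to $E(u)$ and
$a_\varepsilon\to\nabla u-Pu$ a.e. Since $R(a,b)\ge c|b|^p$, Fatou's lemma gives
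\begin{equation}\label{E.bounded}
c\|Pu\|_p^p\le E(u)\le C\|u\|^p.
\end{equation}
Thus $|a_\varepsilon|\le|\nabla u-Pu|\in L^p(\Omega)$. As $R(a,b)\le C(|a|+|b|)^p$,
dominated convergence yields
\begin{equation}\label{E.identity}
E(u)=\int R(\nabla u-Pu,Pu)\diff x.
\end{equation}
Inequality \eqref{E.bounded} extends to all $u\in X$ by density and Fatou's lemma, so
$P$ is bounded. Both sides of \eqref{E.identity} are then continuous on $X$, so it too
holds on $X$. Now \eqref{E.picone} follows from Lemma~\ref{L.R}, because
$|\nabla u-Pu|+|Pu|\asymp|\nabla u|+|Pu|$.
\end{proof}

\begin{proposition}\label{P.infinity}
Let $p>2$ and $|\mathcal{A}|=0$. If $h^\ast\in X^\ast$ and
$\langle h^\ast,\varphi_1\rangle=0$, then
\[
\liminf_{\|u\|\to\infty}J_{h^\ast}(u)\ge0.
\]
\end{proposition}

\begin{proof}
Let $v\in X^\perp$. By Lemma~\ref{L.escape}(i), the \emph{upper} bound in
\eqref{E.picone}, H\"older's inequality and the boundedness of $P$,
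\[
c\|v\|^p\le E(v)\le C\bigl(\|Pv\|_p^{p-2}+\|v\|^{p-2}\bigr)\|Pv\|_p^2
\le C\|v\|^{p-2}\|Pv\|_p^2.
\]
Consequently
\begin{equation}\label{E.inverse}
\|v\|\le C\|Pv\|_p\quad\text{for all }v\in X^\perp.
\end{equation}
Both $h^\ast$ and $P$ vanish at $\varphi_1$, so
$|\langle h^\ast,u\rangle|\le C\|Pu\|_p$ for all $u\in X$. By the Hahn--Banach and Riesz
theorems there is $g\in L^{p'}(\Omega;\mathbb{R}^N)$ such that
\[
\langle h^\ast,u\rangle=\int g\cdot Pu\diff x\quad\text{for all }u\in X.
\]
We now use the \emph{lower} bound in \eqref{E.picone}. At each point, Young's inequality
lets us absorb $|g||Pu|$ into either of its two terms, so
\begin{align*}
J_{h^\ast}(u)&\ge\int\bigl(c|Pu|^p+c|\nabla u|^{p-2}|Pu|^2-|g||Pu|\bigr)\diff x\\
&\ge-C\int\min\Bigl\{|g|^{p'},\frac{|g|^2}{|\nabla u|^{p-2}}\Bigr\}\diff x,
\end{align*}
where the minimum is read as $|g|^{p'}$ if $\nabla u=0$.

Suppose that $\|u_n\|\to\infty$ and $J_{h^\ast}(u_n)\le-\delta<0$. By
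Lemma~\ref{L.escape}(ii) and $|\mathcal{A}|=0$, we have $|\nabla u_n|\to\infty$ a.e.\
along a subsequence. For $u=u_n$ the last integral then tends to $0$ by dominated
convergence, a contradiction.
\end{proof}

\begin{remark}
On bounded convex domains, an inequality of the type \eqref{E.inverse} with an explicit
constant is obtained in \cite{YZ} from a Poincar\'e inequality for log-concave weights.
\end{remark}

\section{The saddle point geometry when $1<p<2$}\label{S4}

Consider the linear subspace
\[
X_0:=\{v\in X:\nabla v=0\text{ a.e.\ in }\mathcal{A}\}.
\]
It contains $\varphi_1$, and $X_0=X$ if $|\mathcal{A}|=0$. The next lemma says that $E$
is asymptotically affine in the directions of $X_0$.

\begin{lemma}\label{L.affine}
Let $1<p<2$ and let $\{u_n\}\subset X$ satisfy \eqref{E.escape}. Then
\[
E(u_n+v)-E(u_n)-\langle E'(u_n),v\rangle\to0\quad\text{for every }v\in X_0.
\]
\end{lemma}

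\begin{proof}
The expression equals
\[
\int R(\nabla u_n,\nabla v)\diff x-\lambda_1\int K\,R(u_n,v)\diff x.
\]
Since $p<2$, Lemma~\ref{L.R} shows that $0\le R(a,b)\le C|b|^p$, and that $R(a,b)\to0$
as $|a|\to\infty$ with $b$ fixed. So the integrands are dominated by $C|\nabla v|^p$ and
$C|K||v|^p$. They tend to $0$ a.e., by \eqref{E.escape} and because
$R(\nabla u_n,\nabla v)=0$ a.e.\ in $\mathcal{A}$. Dominated convergence completes the
proof.
\end{proof}

This gives a saddle point geometry in the sense of \cite{DH}, uniformly for $h$ near
$h^\ast$.

\begin{proposition}\label{P.saddle}
Let $1<p<2$, and let $h^\ast\in X^\ast$ satisfy $\langle h^\ast,\varphi_1\rangle=0$ and
$h^\ast\not\equiv0$ on $X_0$. Then there are $e_-,e_+\in X_0$ and $\rho>0$ such that
$\ell(e_-)<0<\ell(e_+)$ and
\[
\max\{J_h(e_-),J_h(e_+)\}<\inf_{X^\perp}J_h
\quad\text{whenever }\|h-h^\ast\|_{X^\ast}<\rho.
\]
\end{proposition}

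\begin{proof}
By Lemma~\ref{L.escape}(i) there is $M>0$ such that
\[
J_h(u)\ge c\|u\|^p-(\|h^\ast\|_{X^\ast}+1)\|u\|\ge-M
\quad\text{if }u\in X^\perp\text{ and }\|h-h^\ast\|_{X^\ast}<1.
\]
Choose $v\in X_0$ with $\langle h^\ast,v\rangle>M$. Lemma~\ref{L.affine} with
$u_n=\pm n\varphi_1$, together with \eqref{E.zero}, gives $E(v\pm n\varphi_1)\to0$.
Hence $J_{h^\ast}(v\pm n\varphi_1)\to-\langle h^\ast,v\rangle<-M$. Fix $n>|\ell(v)|$ so
large that $e_\pm:=v\pm n\varphi_1$ satisfy $J_{h^\ast}(e_\pm)<-M$. These two strict
inequalities persist for all $h$ close enough to $h^\ast$.
\end{proof}

\section{Existence and multiplicity of solutions}\label{S5}

\subsection{Statements of the main results}

We begin with the singular case.

\begin{theorem}\label{T.sing}
Let $1<p<2$, and let $h^\ast\in X^\ast$ satisfy $\langle h^\ast,\varphi_1\rangle=0$ and
$h^\ast\not\equiv0$ on $X_0$. Then there is $\rho>0$ with the following property. If
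$\|h-h^\ast\|_{X^\ast}<\rho$, then \eqref{P} has at least one solution, and it has at
least two when $\langle h,\varphi_1\rangle\ne0$.
\end{theorem}

The second theorem covers the linear and the degenerate cases.

\begin{theorem}\label{T.deg}
\begin{itemize}
\item[(i)] For $p=2$ and $h\in X^\ast$, problem \eqref{P} is solvable exactly when
$\langle h,\varphi_1\rangle=0$. Its solutions then form a line
$u^\perp+\mathbb{R}\varphi_1$, with $u^\perp\in X^\perp$ uniquely determined.
\item[(ii)] Let $p>2$ and $|\mathcal{A}|=0$, and let $h^\ast\in X^\ast\setminus\{0\}$
satisfy $\langle h^\ast,\varphi_1\rangle=0$. Then the conclusion of
Theorem~\ref{T.sing} holds.
\end{itemize}
\end{theorem}

\begin{remark}
These statements contain \cite[Theorems 5.2 and 5.3]{DHS}. The conclusions are the same,
as is the statement for $p=2$. The remaining hypotheses compare as follows.

(i) For $p<2$ it is assumed in \cite{DHS} that $K$ is bounded on bounded sets and that
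$\langle h^\ast,\phi\rangle\ne0$ for some $\phi\in C^1_c(\Omega)$ that is constant near
$\mathcal{A}$. Such a $\phi$ belongs to $X_0$, so Theorem~\ref{T.sing} applies. For
positive radial weights, Lemma~\ref{L.radial} gives $X_0=X$. Thus we also cover the
source terms of \cite[Proposition 4.2]{DHS}, for which no such $\phi$ exists.

(ii) For $p>2$ the assumptions in \cite{DHS} include that $K$ is radial and positive
a.e., so $|\mathcal{A}|=0$ by Lemma~\ref{L.radial}. There $h^\ast$ is a nonzero bounded
functional on the completion of $X$ in the norm
$(\int|\nabla\varphi_1|^{p-2}|\nabla u|^2\diff x)^{1/2}$. By H\"older's inequality this
norm is at most $\|u\|$, so by density $h^\ast$ restricts to a nonzero element of
$X^\ast$. Hence Theorem~\ref{T.deg}(ii) applies. We do not need the restriction $p<N$,
the condition called (W) in \cite{DHS}, or any boundedness or decay of $K$ beyond
admissibility.
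\end{remark}

\subsection{Auxiliary results}

A functional $J\in C^1(X,\mathbb{R})$ satisfies the \emph{Cerami condition}
\cite{Cerami} if every sequence with
\begin{equation}\label{E.cerami}
\sup_n|J(u_n)|<\infty\quad\text{and}\quad(1+\|u_n\|)\|J'(u_n)\|_{X^\ast}\to0
\end{equation}
has a convergent subsequence. We use the mountain pass theorem of Ambrosetti and
Rabinowitz in the following standard form; see \cite[Chapter IV, Section 1]{Ekeland}.

\begin{theorem}\label{T.MP}
Let $J\in C^1(X,\mathbb{R})$ satisfy the Cerami condition. Suppose that every path from
$e_0$ to $e_1$ in $X$ meets the closed set $S$, and that
$\max\{J(e_0),J(e_1)\}<\inf_SJ$. Then $J$ has a critical point $u$ with
$J(u)\ge\inf_SJ$.
\end{theorem}

Case (a) of the next lemma is known, cf.\ \cite[Lemma 5.5]{DHS}. Case (b) is what allows
us to treat orthogonal source terms by the mountain pass theorem.

\begin{lemma}\label{L.cerami}
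Let $h\in X^\ast$. Then $J_h$ satisfies the Cerami condition in each of the cases
\begin{itemize}
\item[(a)] $\langle h,\varphi_1\rangle\ne0$;
\item[(b)] $1<p<2$ and $h\not\equiv0$ on $X_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\{u_n\}$ satisfy \eqref{E.cerami} with $J=J_h$. The identities
\[
(p-1)E(u_n)=\langle J_h'(u_n),u_n\rangle-J_h(u_n),\qquad
\langle h,u_n\rangle=E(u_n)-J_h(u_n)
\]
show that $M:=\sup_nE(u_n)$ is finite and that $\langle h,u_n\rangle$ is bounded.

Suppose that $\|u_n\|\to\infty$ along a subsequence, and apply
Lemma~\ref{L.escape}(ii). Dividing $\langle h,u_n\rangle$ by $\|u_n\|$ gives
$\langle h,\varphi_1\rangle=0$, which contradicts (a). In case (b), we have
$E'(u_n)\to h$ in $X^\ast$, so Lemma~\ref{L.affine} gives, for each $v\in X_0$,
\[
0\le E(u_n+v)=E(u_n)+\langle h,v\rangle+o(1)\le M+\langle h,v\rangle+o(1).
\]
Thus $h\ge-M$ on the linear space $X_0$. This forces $h\equiv0$ on $X_0$, which
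contradicts (b).

So $\{u_n\}$ is bounded, and we may assume that $u_n\rightharpoonup u$. By convexity,
\begin{align*}
\frac{\|u_n\|^p-\|u\|^p}{p}
&\le\int|\nabla u_n|^{p-2}\nabla u_n\cdot\nabla(u_n-u)\diff x\\
&=\langle J_h'(u_n)+h,u_n-u\rangle+\lambda_1\int K|u_n|^{p-2}u_n(u_n-u)\diff x.
\end{align*}
The last line tends to $0$, by \eqref{E.cerami}, weak convergence and the compact
embedding. Hence $\limsup\|u_n\|\le\|u\|$, and $u_n\to u$ by uniform convexity.
\end{proof}

\subsection{Proofs of the main results}

As in \cite{Drabek,DHS}, the two solutions are a local minimizer and a mountain pass
point. For $p>2$ we separate them by a large sphere, as is done in \cite{Bobkov}.

\begin{proof}[Proof of Theorem~\ref{T.sing}]
Take $e_\pm$ and $\rho$ from Proposition~\ref{P.saddle}. Let
$\|h-h^\ast\|_{X^\ast}<\rho$ and put $m:=\inf_{X^\perp}J_h\le J_h(0)=0$. Then
$\langle h,e_+\rangle=E(e_+)-J_h(e_+)>0$, so $h\not\equiv0$ on $X_0$ and
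Lemma~\ref{L.cerami}(b) applies. Every path from $e_-$ to $e_+$ meets $X^\perp$. Hence
Theorem~\ref{T.MP} gives a solution $u_1$ with $J_h(u_1)\ge m$.

Now let $\langle h,\varphi_1\rangle\ne0$. Choose $\sigma\in\{-1,1\}$ with
$\langle h,\sigma\varphi_1\rangle<0$, and consider the closed half-space
$H:=\{u\in X:\sigma\ell(u)\ge0\}$. We claim that $J_h$ is coercive on $H$. Otherwise
there are $v_n\in H$ with $\|v_n\|\to\infty$ and $\sup_nJ_h(v_n)<\infty$. Since
$-\sigma\varphi_1\notin H$, Lemma~\ref{L.escape}(ii) gives
$v_n/\|v_n\|\to\sigma\varphi_1$ along a subsequence. But then
$J_h(v_n)\ge-\langle h,v_n\rangle\to+\infty$, a contradiction.

By weak lower semicontinuity, $J_h$ attains its minimum over $H$ at some $u_2$. One of
$e_\pm$ lies in $H$, so $J_h(u_2)<m$. Therefore $u_2\notin X^\perp=\partial H$, and
$u_2$ is a solution different from $u_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.deg}]
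(i) For $p=2$ the form $b(u,v):=\langle E'(u),v\rangle$ is bilinear, symmetric and
bounded, and $b(\cdot,\varphi_1)=0$. So solvability implies
$\langle h,\varphi_1\rangle=0$. Under this condition, $\tau\varphi_1+u^\perp$ with
$u^\perp\in X^\perp$ is a solution if and only if $b(u^\perp,v)=\langle h,v\rangle$ for
all $v\in X^\perp$. By Lemma~\ref{L.escape}(i) and the Lax--Milgram theorem, exactly one
$u^\perp$ has this property.

(ii) Choose $v\in X$ with $\langle h^\ast,v\rangle>0$. For small $t>0$ the function
$e:=tv$ satisfies $J_{h^\ast}(e)=t^pE(v)-t\langle h^\ast,v\rangle<0$. By
Proposition~\ref{P.infinity} there is $r>\|e\|$ such that
\begin{equation}\label{E.well}
J_h(e)<m_h:=\inf_{\|u\|=r}J_h(u)
\end{equation}
holds for $h=h^\ast$. On the ball $\{\|u\|\le r\}$ we have
$|J_h-J_{h^\ast}|\le r\|h-h^\ast\|_{X^\ast}$. Hence there is $\rho>0$ such that
\eqref{E.well} holds whenever $\|h-h^\ast\|_{X^\ast}<\rho$. For such $h$, the minimum of
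$J_h$ over the ball is attained at some $u_1$, and $J_h(u_1)<m_h$. So $\|u_1\|<r$, and
$u_1$ is a solution.

If $\langle h,\varphi_1\rangle\ne0$, choose $\tau$ with $|\tau|>r$ and
$J_h(\tau\varphi_1)=-\tau\langle h,\varphi_1\rangle<m_h$. Every path from $e$ to
$\tau\varphi_1$ meets the sphere $\{\|u\|=r\}$. Lemma~\ref{L.cerami}(a) and
Theorem~\ref{T.MP} give a solution $u_2$ with $J_h(u_2)\ge m_h>J_h(u_1)$.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{L.radial}}\label{AppA}

Every rotation of $\varphi_1$ is a positive first eigenfunction of norm one, so
$\varphi_1$ is radial by Proposition~\ref{P.eig}. Testing its equation with radial
functions gives
\[
\bigl(r^{N-1}|\varphi_1'|^{p-2}\varphi_1'\bigr)'=-\lambda_1r^{N-1}K\varphi_1^{p-1}
\]
in the sense of distributions on $(1,\infty)$. The right-hand side is locally integrable
and negative a.e. Hence $r^{N-1}|\varphi_1'|^{p-2}\varphi_1'$ agrees a.e.\ with a
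strictly decreasing function, which has at most one zero. Thus $\nabla\varphi_1\ne0$
a.e. \qed

\section{Proof of Lemma~\ref{L.R}}\label{AppB}

Both sides are homogeneous of degree $p$ in $(a,b)$, so we may take $|b|=1$. On the
compact set where $|a|\le2$, both sides are continuous and positive, the left one by
strict convexity. They are therefore comparable there. For $|a|\ge2$, Taylor's formula
gives
\[
R(a,b)=\int_0^1(1-s)\,b\cdot Q(a+sb)\,b\diff s,
\]
where $Q(z)$ is the Hessian of $|z|^p/p$. Its eigenvalues lie between
$\min\{1,p-1\}|z|^{p-2}$ and $\max\{1,p-1\}|z|^{p-2}$. Since
$(|a|+1)/3\le|a+sb|\le|a|+1$ for $0\le s\le1$, the estimate follows. \qed

\end{document}
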